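\documentclass[12pt,twoside]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Pro}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Template estimation by iterated Wasserstein barycenters without admissibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

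\begin{document}
\maketitle

\begin{abstract}
A template distribution is warped by $J$ independent centered optimal transport maps, and is estimated by merging the observations one at a time. Boissard, Le Gouic and Loubes proved that this iterated barycenter recovers the template when the maps are admissible, which is a commutation property. We remove this hypothesis for templates whose density is bounded above and below on a convex body. If the maps contract distances little on average, the risk is at most $(1+\theta)\sigma^2/J$, with $\theta$ arbitrarily small, and a Bernstein inequality holds with the same variance factor. No smoothness is required. Conversely, for every such template in every dimension $d\ge2$, there are smooth bi-Lipschitz centered deformations for which the iterated barycenter is inconsistent.
\end{abstract}

\section{Introduction}

When an experiment is repeated, the distribution of the measurements is often distorted from one replication to the next. A standard model for this is
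\[
\mu_j={T_j}_\#\mu,\qquad j=1,\dots,J,
\]
where $\mu$ is an unknown template on $\R^d$ and the $T_j$ are independent copies of a random gradient of a convex function, with mean the identity. Boissard, Le Gouic and Loubes \cite{BLL} proposed to estimate $\mu$ by the \emph{iterated barycenter}. It needs one two-marginal transport problem per observation, whereas the barycenter of Agueh and Carlier \cite{AC} solves a problem with $J$ marginals. Their main theorem \cite[Section 4.3]{BLL} gives almost sure convergence and a Bernstein-type deviation bound. It assumes that the deformations are \emph{admissible}: every $T_i\circ T_j^{-1}$ must again be the gradient of a convex function. The two barycenters are then both equal to $(\frac1J\sum_jT_j)_\#\mu$. For $d\geq2$ this hypothesis is very rigid. Linear maps satisfy it only if they commute.

Without admissibility the two estimators differ. The ordinary barycenter remains consistent \cite{BK,LL}. Its risk is of order $\sigma^2/J$, where $\sigma^2=\E W_2^2(\mu_1,\mu)$, if the potentials are $\alpha$-strongly convex and $\beta$-smooth with $\beta-\alpha<1$ \cite{LPRS}. Slower rates hold under other assumptions \cite{CDM}.

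Much less is known about the iterated barycenter. It is the inductive mean of Sturm \cite{St}, whose law of large numbers needs nonpositive curvature and does not apply here. It is also stochastic gradient descent with steps $1/j$ for a functional which is not geodesically convex. Chewi, Maunu, Rigollet and Stromme \cite{CMRS} obtained the rate $1/J$, with suitably tuned steps, for Gaussian measures. Backhoff-Veraguas, Fontbona, Rios and Tobar \cite{BFRT} proved convergence assuming that the functional has a single critical point (Karcher mean). They obtained a rate assuming an inequality which they call pseudo-associativity. They verify these assumptions for families whose optimal maps compose, for Gaussian measures and for some scatter-location families. Several Karcher means may exist, for instance for measures with disconnected supports \cite{ABCM,BFRT}; see also \cite{ZP}.

\vskip .1in
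We prove two complementary results, for templates whose density lies between two positive constants on a convex body.

The first (Theorem~\ref{th:main}) replaces admissibility by a one-sided condition: the modulus of convexity of the potential should be close to $1$ on average. The iterated barycenter then converges almost surely, its risk is within a factor $1+\theta$ of the optimal value $\sigma^2/J$ for every $J$, and it satisfies a Bernstein inequality governed by $\sigma^2$. The model is nonparametric, the maps need not be Lipschitz, and the density need not be continuous.

One would like to drop the condition on the modulus altogether, at least for smooth maps and a good template. The second result (Theorem~\ref{th:neg}) shows that this is impossible for \emph{every} template of the class as soon as $d\ge2$. It is impossible even if the template is uniform on a ball and all the observations have smooth positive densities on that ball.

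\vskip .1in
Section~\ref{s:bary} sets the notation and states the transport inequality behind the first result. The two theorems are in Section~\ref{s:template}. Section~\ref{s:appli} deals with measures known only through samples. Proofs are gathered in Section~\ref{s:append}.

\section{Iterated barycenters: notation and general results}\label{s:bary}

We write $|A|$ for Lebesgue measure, $B_r$ for the closed ball of radius $r$ centered at $0$, and $S_r$ for its boundary. The set $\Pro_2(\R^d)$ of probability measures with a second moment carries the quadratic Wasserstein distance $W_2$. If $b$ is absolutely continuous, $T_b^\nu$ is the Brenier map from $b$ to $\nu$, in a jointly measurable version (see \cite{BFRT}). We use freely Brenier's theorem, Kantorovich duality, the stability of optimal plans, and the strict convexity of $b\mapsto W_2^2(b,\nu)$ along mixtures when $\nu$ is absolutely continuous; see \cite{Sa}. For a differentiable convex function $f$ we set
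\[
D_f(z,x)=f(z)-f(x)-\la\nabla f(x),z-x\ra\ge0 .
\]

\begin{definition}[\cite{BLL}]
The iterated barycenters, with equal weights, of absolutely continuous measures $\mu_1,\mu_2,\ldots\in\Pro_2(\R^d)$ are
\[
b_1=\mu_1,\qquad b_{j+1}=\Big(\frac j{j+1}\Id+\frac1{j+1}T_{b_j}^{\mu_{j+1}}\Big)_\#b_j .
\]
\end{definition}

Suppose that $b$ and $\nu$ have densities bounded by $M_0$ and $M_1$. By the Jacobian equation and the concavity of $\det^{1/d}$ (McCann \cite{Mc}), the density of $((1-t)\Id+tT_b^\nu)_\#b$ is at most
\begin{equation}\label{eq:dens}
\big((1-t)M_0^{-1/d}+tM_1^{-1/d}\big)^{-d}.
\end{equation}
An upper bound on the density is the only regularity of $b_j$ that we shall use.

\begin{definition}
Let $\Omega\subset\R^d$ be a convex body, that is, a compact convex set with nonempty interior. A probability measure on $\Omega$ is a \emph{regular template with bounds $m,M$} if its density lies in $[m,M]$ on $\Omega$, where $0<m\le M<\infty$.
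\end{definition}

The next lemma says that an almost optimal coupling with a regular template is close to the optimal one. The random vectors in it live on an auxiliary probability space. We denote the integral on that space by $\int$, and the $L^2$ norm and scalar product by $\|\cdot\|$ and $\la\cdot,\cdot\ra$. The symbols $\E$ and $\pr$ are kept for the randomness of the observations.

\begin{lemma}\label{lem:stab}
For every convex body $\Omega$ and $\kappa\in(0,1)$ there is $C=C(\Omega,\kappa)$ with the following property. Let $\mu$ be a regular template on $\Omega$ with lower bound $m$, and let $b\in\Pro_2(\R^d)$ have density at most $\Lambda m$, where $\Lambda\ge1$. Let $Z\sim b$ and $X=T_b^\mu(Z)$. Then every $X'\sim\mu$ satisfies
\[
\|X'-X\|^2\le\kappa W_2^2(b,\mu)+C\Lambda\big(\|X'-Z\|^2-W_2^2(b,\mu)\big).
\]
\end{lemma}

When $T_b^\mu$ is Lipschitz, a bound by the excess cost alone is classical, see \cite{LN}. Bounds without regularity of the map are also known, see \cite{Ru}. Our proof estimates the size of the set where a convex function is almost singular, an idea used in \cite{CDM2}. The point of Lemma~\ref{lem:stab} is that its error term is a small multiple of $W_2^2(b,\mu)$, so that it does not degenerate as $b\to\mu$.

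\section{Deformations of a template beyond admissibility}\label{s:template}

\subsection{Centered deformations and their distortion}

\begin{definition}
A \emph{centered deformation} is a random map $T=\nabla\varphi$, where $\varphi:\R^d\to\R$ is differentiable and strongly convex, such that $\E T(x)=x$ for all $x\in\R^d$. Let $\alpha$ be the largest number in $(0,1]$ for which $\varphi-\alpha|\cdot|^2/2$ is convex. The \emph{distortion} of $T$ is
\[
\varepsilon=\E(1-\alpha).
\]
\end{definition}

For example, $T=\Id+\nabla\xi$ has distortion at most $\varepsilon_0<1$ whenever $\E\nabla\xi=0$ and $\nabla^2\xi\ge-\varepsilon_0I$. Nothing is assumed about compositions, and $T$ may expand distances by an unbounded factor. It may also contract them severely, provided this happens with small probability. The quantity $\E\alpha$ is the constant in the variance inequality of \cite{CMRS}.

From now on $T_1,T_2,\dots$ are independent copies of a centered deformation $T$, the observations are $\mu_j={T_j}_\#\mu$, and $b_J$ is the iterated barycenter of $\mu_1,\dots,\mu_J$. We assume that
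\[
\sigma^2=\E\|T-\Id\|_{L^2(\mu)}^2=\E W_2^2(\mu_1,\mu)
\]
is finite and nonzero. By duality and strict convexity, $\mu$ is the only minimizer of
\[
F(b)=\tfrac12\E W_2^2(b,\mu_1).
\]

\subsection{Template estimation under small distortion}

\begin{theorem}\label{th:main}
For every convex body $\Omega\subset\R^d$ and $\theta\in(0,1]$ there is $c=c(\Omega,\theta)>0$ such that the following holds. Let $\mu$ be a regular template on $\Omega$ with bounds $m,M$, and let $T$ have distortion $\varepsilon\le c\,m/M$. Then $W_2(b_J,\mu)\to0$ almost surely, and
\begin{equation}\label{eq:risk}
\E W_2^2(b_J,\mu)\le(1+\theta)\frac{\sigma^2}J\qquad\text{for all }J\ge1 .
\end{equation}
If in addition $\|T-\Id\|_{L^2(\mu)}\le L$ almost surely, then for all $J\ge1$ and $t>0$,
\begin{equation}\label{eq:conc}
\pr\big(W_2(b_J,\mu)\ge t\big)\le4\exp\Big(-\frac{Jt^2}{2(1+\theta)\sigma^2+Ct}\Big),
\end{equation}
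where $C=2\cdot10^4(L+\diam\Omega)^3/(\theta^3\sigma^2)$.
\end{theorem}

\begin{remark}
The leading constants are optimal up to the factor $1+\theta$. Random translations have distortion $0$, and for them $W_2(b_J,\mu)$ is the norm of the mean shift. The risk is then exactly $\sigma^2/J$. For shifts along a line, the central limit theorem shows that $2\sigma^2$ cannot be lowered in \eqref{eq:conc}.
\end{remark}

The main step is the following proposition. Within an admissible family its left-hand side vanishes. It implies the pseudo-associativity inequality of \cite{BFRT}, with constant $(1-\kappa)^{-2}$, for the measures $b$ that it covers.

\begin{prop}\label{prop:flat}
For every convex body $\Omega$ and $\kappa\in(0,1)$ there is $c>0$ such that, if $\mu$ is a regular template on $\Omega$ and $\varepsilon\le c\,m/M$, then
\[
\big\|\E T_b^{\mu_1}-T_b^\mu\big\|_{L^2(b)}\le\kappa W_2(b,\mu)
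\]
for every $b\in\Pro_2(\R^d)$ with density at most $4^dM$.
\end{prop}

\subsection{Inconsistency for general deformations}

In dimension one all increasing homeomorphisms are admissible, so no bound on the distortion is needed. In higher dimension no regular template has this property.

\begin{theorem}\label{th:neg}
Let $d\ge2$ and let $\mu$ be any regular template on a convex body $\Omega\subset\R^d$. There is a centered deformation taking finitely many values, all of them $C^\infty$ bi-Lipschitz diffeomorphisms of $\R^d$, such that
\begin{equation}\label{eq:fail}
\pr\Big(\inf_{J\ge1}W_2(b_J,\mu)>0\Big)>0 .
\end{equation}
If $\Omega$ is a ball and $\mu$ is invariant under rotations about its center, these maps can be taken equal to the identity outside a compact subset of the interior of $\Omega$.
\end{theorem}

In this model the ordinary barycenter converges to $\mu$ almost surely by \cite{LL}. The failure is therefore due to the iteration. The assumptions on the template in Theorem~\ref{th:main} cannot simply be dropped either.

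\begin{prop}\label{prop:nonconvex}
Let $\mu$ be uniform on the connected set
\[
\Omega_0=\big\{x\in[-3,3]^2:\ |x_1|\ge1+|x_2|\ \text{ or }\ \max(|x_1|,|x_2|)\ge2\big\}.
\]
There are finitely valued centered deformations of arbitrarily small distortion for which \eqref{eq:fail} holds. Moreover, for $\Omega=[-3,3]^2$, the threshold $c\,m/M$ for \eqref{eq:risk} cannot be replaced by a positive number independent of $m/M$.
\end{prop}

\begin{remark}
We do not determine the largest distortion allowed for a given template, nor its exact dependence on $d$ and $m/M$. Also, the theorem of \cite{BLL} covers admissible families of large distortion and irregular templates, which Theorem~\ref{th:main} does not. In that generality it is unstable: the deformation of Proposition~\ref{prop:nonconvex} belongs to a fixed admissible family with probability arbitrarily close to one.
\end{remark}

\section{Statistical application: empirical observations}\label{s:appli}

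In practice $\mu_j$ is replaced by an estimate $\tilde\mu_j$, as in \cite[Section 5.1]{BLL}. The resulting errors do not accumulate along the iteration.

\begin{prop}\label{prop:emp}
Let $\mu$ be a regular template on $\Omega$. Assume that $\varepsilon\le c(\Omega,1)\,m/M$ and that $\alpha\ge1/4$ almost surely. Let the pairs $(T_j,\tilde\mu_j)$ be independent and identically distributed, where $\tilde\mu_j$ has density at most $4^dM$ and $\E W_2^2(\tilde\mu_j,\mu_j)\le\delta^2$. Then the iterated barycenter $\tilde b_J$ of $\tilde\mu_1,\dots,\tilde\mu_J$ satisfies
\[
\E W_2^2(\tilde b_J,\mu)\le C\Big(\frac{\sigma^2}J+\delta^2\Big),
\]
where $C$ depends only on $\Omega$ and $M/m$.
\end{prop}

Suppose that we observe $n$ independent points from each $\mu_j$, with empirical measure $\mu_j^n$. Take for $\tilde\mu_j$ the $W_2$-projection of $\mu_j^n$ on the measures with density at most $4^dM$. This set contains $\mu_j$, so we may take $\delta^2=4\E W_2^2(\mu_1^n,\mu_1)$. If, for instance, $d\ge5$ and $T(\Omega)$ stays in a fixed bounded set, then $\delta^2=O(n^{-2/d})$ by \cite{FG}. The risk is then $O(\sigma^2/J+n^{-2/d})$, with no relation required between $n$ and $J$.

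\section{Appendix}\label{s:append}

\subsection{Convergence}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
Write $w=W_2(b,\mu)$ and $\Delta=\|X'-Z\|^2-w^2$. Let $u$ be a lower semicontinuous convex function, infinite outside $\Omega$, with $\nabla u=T_\mu^b$. Its conjugate $\psi=u^*$ is Lipschitz, and $X=\nabla\psi(Z)$. Set
\[
\Gamma(z,y)=\psi(z)+u(y)-\la z,y\ra\ge0 .
\]
Since $\Gamma(Z,X)=0$ and $X,X'$ have the same law, $\int\Gamma(Z,X')=\Delta/2$.

Let $K=\sqrt{8/\kappa}$, and let $\eta\in(0,1/20]$ be chosen later. For $r\in2^{\mathbb Z}$, let $G_r$ be the set of points $z$ at which $x=\nabla\psi(z)$ exists and such that, for some $x'\in\Omega$,
\[
|z-x|\le Kr,\qquad r\le|x'-x|\le2r,\qquad\Gamma(z,x')\le\eta r^2 .
\]
This set is empty if $r>\diam\Omega$. If $r\le|X'-X|<2r$, then $Z\in G_r$, or $|Z-X|>Kr$, or $\Gamma(Z,X')>\eta r^2$. Hence
\begin{equation}\label{eq:split}
\|X'-X\|^2\le4\sum_rr^2b(G_r)+\frac\kappa2w^2+\frac{2\Delta}\eta .
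\end{equation}
Fix $r$ and partition $\R^d$ into cubes $Q$ of side $r$. Let $Q^*$ be the closed concentric cube of side $5r$, and let $G_{r,Q}=\{z\in G_r:\nabla\psi(z)\in Q\}$. Call $Q$ active if this set is not empty.

\emph{Step 1: the volume of $G_{r,Q}$.} For $Q$ active, let
\[
\psi_Q(z)=\sup_{y\in Q^*}\{\la z,y\ra-u(y)\}\le\psi(z).
\]
Take $z\in G_{r,Q}$, with $x,x'$ as above. Both points lie in $Q^*$. Some signed coordinate vector $e$ satisfies $\la x'-x,e\ra\ge r/\sqrt d$. Put $h=2\sqrt d\,\eta r$. Testing the supremum with $x'$ at $z+he$ and with $x$ at $z-he$ gives
\[
\psi_Q(z+he)+\psi_Q(z-he)-2\psi_Q(z)\ge h\la x'-x,e\ra-\eta r^2\ge\eta r^2 .
\]
On a line parallel to $e$, the function $\psi_Q$ is convex and its slope varies by at most $5r$. The second difference above is therefore nonnegative, with integral at most $5rh^2$ along the line. So it is at least $\eta r^2$ on a set of length at most $20d\eta r$. As $G_{r,Q}$ lies in a cube of side $(2K+1)r$, summing over the $d$ directions gives
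\begin{equation}\label{eq:vol}
|G_{r,Q}|\le20d^2(2K+1)^{d-1}\eta r^d .
\end{equation}

\emph{Step 2: the number of active cubes.} Let $\tau=1/(20(2K+9))$. With $z,x,x'$ as before, put $v=x'-x$ and $y_i=x+iv/3$ for $i=1,2$. These two points belong to $\Omega$ by convexity. We claim that, for $i=1$ or $i=2$,
\[
|\nabla u(y)-y|>\tau r\quad\text{for almost every }y\in\Omega\cap(y_i+B_{\tau r}).
\]
Otherwise there are $\tilde y_1,\tilde y_2$ with $|\tilde y_i-y_i|\le\tau r$ and $|\nabla u(\tilde y_i)-\tilde y_i|\le\tau r$. The nonnegative convex function $\Gamma(z,\cdot)$ vanishes at $x$, is at most $\eta r^2$ at $x'$, and has gradient $p_i=\nabla u(\tilde y_i)-z$ at $\tilde y_i$. Therefore
\[
\la p_1,x-\tilde y_1\ra\le0,\qquad\la p_2,x'-\tilde y_2\ra\le\eta r^2 .
\]
Adding these and using $|p_i|\le(K+3)r$, we get
\[
\la p_2-p_1,v/3\ra\le\eta r^2+2(K+3)\tau r^2 .
\]
But $|p_2-p_1-v/3|\le4\tau r$. Hence $|v|^2/9\le(\eta+(2K+9)\tau)r^2\le r^2/10$, which contradicts $|v|\ge r$. This proves the claim.

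The set $\Omega\cap(y_i+B_{\tau r})$ lies in $Q^*$, and by convexity its volume is at least $(\tau r/\diam\Omega)^d|\Omega|$. Almost every point belongs to $5^d$ cubes $Q^*$. So the number $N_r$ of active cubes satisfies
\[
N_r\,m\Big(\frac{\tau r}{\diam\Omega}\Big)^d|\Omega|\le5^d\mu\big(|\nabla u-\Id|>\tau r\big).
\]

\emph{Step 3: summation.} With \eqref{eq:vol}, this gives
\[
b(G_r)\le C(\Omega,\kappa)\Lambda\eta\,\mu\big(|\nabla u-\Id|>\tau r\big).
\]
Since $\int|\nabla u-\Id|^2d\mu=w^2$, we have $\sum_rr^2\mu(|\nabla u-\Id|>\tau r)\le\frac43\tau^{-2}w^2$. The first term in \eqref{eq:split} is thus at most $C_1\Lambda\eta w^2$, with $C_1=C_1(\Omega,\kappa)$. Take $\eta=\min\{1/20,\kappa/(2C_1\Lambda)\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
Let $T=\nabla\varphi$ and $\mu_1=T_\#\mu$. The function $s=\varphi-\alpha|\cdot|^2/2$ is convex. Integrating $\E T=\Id$ along a segment, by Tonelli's theorem, gives
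\begin{equation}\label{eq:breg}
\E D_\varphi(z,x)=\tfrac12|z-x|^2,\qquad\E D_s(z,x)=\tfrac\varepsilon2|z-x|^2 .
\end{equation}
Let $Z\sim b$, $X=T_b^\mu(Z)$ and $w=\|Z-X\|$. Let $Y=T_b^{\mu_1}(Z)$ and $X'=T^{-1}(Y)$, so that $X'\sim\mu$. We have $D_\varphi(z,x)=\varphi(z)+\varphi^*(T(x))-\la z,T(x)\ra$. The vectors $Y$ and $T(X)$ have the same law, and $(Z,Y)$ is an optimal coupling. Hence
\begin{equation}\label{eq:opt}
\int D_\varphi(Z,X')\le\int D_\varphi(Z,X)+\xi
\end{equation}
with $\xi=0$. The right-hand side is almost surely finite by \eqref{eq:breg}. For later use, we continue with any $X'\sim\mu$ and any random $\xi\ge0$ satisfying \eqref{eq:opt}.

With $\Delta=\|X'-Z\|^2-w^2\ge0$, inequality \eqref{eq:opt} reads
\begin{equation}\label{eq:opt2}
\frac\alpha2\Delta+\int D_s(Z,X')\le\int D_s(Z,X)+\xi .
\end{equation}
Thus $\E(\alpha\Delta)\le\varepsilon w^2+2\E\xi$. Apply Lemma~\ref{lem:stab} with $\kappa^2/8$ in place of $\kappa$ and with $\Lambda=4^dM/m$. Since $\alpha\le1$,
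\[
\big(\E\,\alpha\|X'-X\|\big)^2\le\E\,\alpha\|X'-X\|^2\le\frac{\kappa^2}8w^2+C\Lambda(\varepsilon w^2+2\E\xi).
\]
Let $V$ be a deterministic function of $Z$ with $\|V\|=w$. The identity
\[
\la\nabla s(x')-\nabla s(x),v\ra=D_s(z+v,x)-D_s(z+v,x')+D_s(z,x')-D_s(z,x),
\]
together with \eqref{eq:opt2} and \eqref{eq:breg}, gives
\[
\E\la\nabla s(X')-\nabla s(X),V\ra\le\E\int D_s(Z+V,X)+\E\xi\le2\varepsilon w^2+\E\xi .
\]
Choose $c$ so that $C\Lambda\varepsilon\le\kappa^2/8$ and $2\varepsilon\le\kappa/2$. As $T=\alpha\Id+\nabla s$ and $\E T(X)=X$, the two estimates add up to
\begin{equation}\label{eq:drift}
\E\la T(X')-X,V\ra\le\kappa w^2+w\sqrt{2C\Lambda\E\xi}+\E\xi .
\end{equation}
If $w>0$, take $\xi=0$ and the supremum over $V$. If $w=0$, the statement is just $\E T=\Id$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $\kappa=\theta/50$ and $c$ as in Proposition~\ref{prop:flat}. We shall decrease $c$ further; note that $\varepsilon\le c$. Put $w_j=W_2(b_j,\mu)$, $U_j=jw_j$ and $\omega_j=W_2(\mu_j,\mu)$. Let $\E_j$ denote expectation given $T_1,\dots,T_j$.

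\emph{Step 1: one iteration.} The map $T_i^{-1}$ is $1/\alpha_i$-Lipschitz, so $\mu_i$ has density at most $M\alpha_i^{-d}$. By \eqref{eq:dens}, $b_j$ has density at most $M(\frac1j\sum_{i\le j}\alpha_i)^{-d}$. Proposition~\ref{prop:flat} therefore applies to $b_j$ outside the event $A_j=\{\sum_{i\le j}\alpha_i<j/4\}$. On $A_j$, more than half of $\alpha_1,\dots,\alpha_j$ are below $1/2$. Since $\pr(\alpha<1/2)\le2\varepsilon$, we get $\pr(A_j)\le(8\varepsilon)^{j/2}$. We choose $c$ so small that
\begin{equation}\label{eq:bad}
\sup_{j\geq 1}15j^3\sqrt{\pr(A_j)}\le\kappa,\qquad\sum_{j\ge1}e^{j+1}\pr(A_j)\le1 .
\end{equation}
Let $Z\sim b_j$, $X=T_{b_j}^\mu(Z)$, $Y=T_{b_j}^{\mu_{j+1}}(Z)$ and $H=Y-X$. As $(jZ+Y)/(j+1)$ has law $b_{j+1}$,
\begin{equation}\label{eq:step}
U_{j+1}\le\|j(Z-X)+H\| .
\end{equation}
By optimality, $\E_j\|Y-Z\|^2\le\E_j\|T_{j+1}(X)-Z\|^2=\sigma^2+w_j^2$. Moreover $\|H\|^2=\|Y-Z\|^2+2\la H,Z-X\ra-w_j^2$. So, outside $A_j$,
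\begin{equation}\label{eq:mom}
\E_j\la H,Z-X\ra\le\kappa w_j^2,\qquad\E_j\|H\|^2\le\sigma^2+2\kappa w_j^2 ,
\end{equation}
and \eqref{eq:step} yields
\begin{equation}\label{eq:rec}
\E_jU_{j+1}^2\le(1+4\kappa/j)U_j^2+\sigma^2 .
\end{equation}

\emph{Step 2: the risk.} We always have $W_2(b_{j+1},\mu_{j+1})\le\frac j{j+1}(w_j+\omega_{j+1})$, and so $U_{j+1}\le U_j+(2j+1)\omega_{j+1}$. This gives first $(\E U_j^2)^{1/2}\le j^2\sigma$. Since $\omega_{j+1}$ is independent of the past, it then gives
\[
\E\big[(U_{j+1}^2-U_j^2)\mathbf 1_{A_j}\big]\le\big(2(2j+1)j^2+(2j+1)^2\big)\sigma^2\sqrt{\pr(A_j)}\le\kappa\sigma^2 .
\]
With \eqref{eq:rec} we obtain $\E U_{j+1}^2\le(1+4\kappa/j)\E U_j^2+(1+\kappa)\sigma^2$. By induction $\E U_j^2\le\frac{1+\kappa}{1-4\kappa}j\sigma^2$, which implies \eqref{eq:risk}.

\emph{Step 3: almost sure convergence.} Outside $A_j$, \eqref{eq:rec} gives $\E_jw_{j+1}^2\le w_j^2+\sigma^2/(j+1)^2$. Almost surely only finitely many $A_j$ occur. Hence $\E_jw_{j+1}^2\le w_j^2+y_j$ for a nonnegative adapted sequence $(y_j)$ which is almost surely summable. By the Robbins--Siegmund theorem \cite{RS}, a nonnegative sequence with this property converges almost surely. The limit is $0$ by \eqref{eq:risk}.

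\emph{Step 4: concentration.} We use the hyperbolic cosine, following Pinelis \cite{Pi}. Let $\bar L=L+\diam\Omega$. With $X'=T_{j+1}^{-1}(Y)$ we have $\|H\|\le\|Y-X'\|+\|X'-X\|\le\bar L$. By \eqref{eq:step}, $w_j\le\bar L$ for all $j$.

In a Hilbert space, $f(t)=\cosh(s\|x+tH\|)$ satisfies
\[
f''(t)\le s^2\|H\|^2f(t)\le s^2\|H\|^2e^{s\|H\|}f(0),\qquad0\le t\le1 .
\]
Let $0<s\le\kappa/\bar L$. By Taylor's formula, \eqref{eq:step} and \eqref{eq:mom}, we have outside $A_j$
\[
\E_j\cosh(sU_{j+1})\le\Big(1+\frac{e^\kappa s^2}2(\sigma^2+2\kappa w_j^2)\Big)\cosh(sU_j)+\kappa sw_j\sinh(sU_j).
\]
Now $e^\kappa sw_j\le e^\kappa\min(1,sU_j)\le2\tanh(sU_j)$. The terms containing $w_j$ therefore add up to at most $3\kappa sw_j\sinh(sU_j)$. By convexity of $\cosh$,
\begin{equation}\label{eq:cosh}
\E_j\cosh(sU_{j+1})\le\exp(e^\kappa s^2\sigma^2/2)\cosh\big((1+3\kappa/j)sU_j\big).
\end{equation}
On $A_j$ we simply use $\cosh(sU_{j+1})\le e^{j+1}$.

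Now fix $J$ and any $s>0$. Set $s_j=s(J/j)^{6\kappa}$, so that $(1+3\kappa/j)s_{j+1}\le s_j$. Set $\Phi_j=\E\cosh(s_jU_j)$ and $\Phi_0=1$. Let $j_0$ be the largest $j\le J$ with $s_j\bar L>\kappa$, or $0$ if there is none. For $j_0\le j<J$, \eqref{eq:cosh} gives
\[
\Phi_{j+1}\le\exp(e^\kappa s_{j+1}^2\sigma^2/2)\,\Phi_j+e^{j+1}\pr(A_j).
\]
(For $j=0$ this holds with $A_0=\emptyset$, because $U_1=\omega_1$.) If $j_0\ge1$, then, since $18\kappa\le1$,
\[
\log\Phi_{j_0}\le j_0s_{j_0}\bar L\le j_0(s_{j_0}\bar L)^3/\kappa^2\le J(s\bar L)^3/\kappa^2 .
\]
We have $\sum_{j\le J}s_j^2\le Js^2/(1-12\kappa)$ and $e^\kappa/(1-12\kappa)\le1+\theta/2$. With \eqref{eq:bad} we conclude that
\[
\Phi_J\le2\exp\Big(J\Big[(1+\theta/2)\frac{s^2\sigma^2}2+\frac{(s\bar L)^3}{\kappa^2}\Big]\Big).
\]
Put $v=(1+\theta)\sigma^2$ and $\bar s=\theta\kappa^2\sigma^2/(4\bar L^3)$. For $s\le\bar s$ the bracket is at most $s^2v/2$, so $\pr(w_J\ge t)\le4\exp(-Jst+Js^2v/2)$. The choice $s=t/(v+t/\bar s)$ gives \eqref{eq:conc} with $C=2/\bar s$.
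\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:emp}]
Here $\kappa=1/50$. By \eqref{eq:dens}, every $\tilde b_j$ has density at most $4^dM$. Condition on $b=\tilde b_j$, and let $Z,X,w$ be as in the proof of Proposition~\ref{prop:flat}. Write $(T,\tilde\mu)$ for the next pair, $\delta_1=W_2(\tilde\mu,T_\#\mu)$ and $\tilde Y=T_b^{\tilde\mu}(Z)$. By gluing, there are $Y\sim T_\#\mu$ and $Y^\circ\sim\tilde\mu$ with $\|Y-\tilde Y\|=\|Y^\circ-T(X)\|=\delta_1$.

The function $y\mapsto\varphi(z)+\varphi^*(y)-\la z,y\ra$ is nonnegative and has a $4$-Lipschitz gradient, so its square root is $\sqrt2$-Lipschitz. Hence
\[
N(U)=\Big(\int\big[\varphi(Z)+\varphi^*(U)-Z\cdot U\big]\Big)^{1/2}
\]
is $\sqrt2$-Lipschitz on $L^2$. Optimality gives $N(\tilde Y)\le N(Y^\circ)$, and thus $N(Y)\le N(T(X))+2\sqrt2\,\delta_1$. By \eqref{eq:breg}, $\E N(T(X))^2=w^2/2$. So $X'=T^{-1}(Y)$ satisfies \eqref{eq:opt} with $\E\xi\le4\delta w+8\delta^2$. By \eqref{eq:drift} with $V=Z-X$ and Young's inequality,
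\[
\E\la\tilde Y-X,Z-X\ra\le2\kappa w^2+C\delta^2 .
\]
We also have $\E\|\tilde Y-Z\|^2\le2(w^2+\sigma^2+\delta^2)$. Let $U_j=jW_2(\tilde b_j,\mu)$. As in \eqref{eq:step},
\[
U_{j+1}^2\le(j^2-1)w^2+2(j+1)\la\tilde Y-X,Z-X\ra+\|\tilde Y-Z\|^2 .
\]
Therefore $\E U_{j+1}^2\le(1+8\kappa/j+j^{-2})\E U_j^2+C(\sigma^2+j\delta^2)$, and $\E U_1^2\le2(\sigma^2+\delta^2)$. Since $\prod_{j\le i<J}(1+8\kappa/i+i^{-2})\le C\sqrt{J/j}$, summation gives $\E U_J^2\le C(J\sigma^2+J^2\delta^2)$.
\end{proof}

\subsection{Inconsistency}

Both counterexamples confine some mass behind a spherical shell on which the mean displacement $v_b=\E T_b^{\mu_1}-\Id$ points inwards. We first show that such a barrier holds forever with positive probability.

\begin{lemma}\label{lem:trap}
Assume that $\mu_1$ takes finitely many values, all absolutely continuous and supported in a closed ball $\cB$. Let $\nu_0$ be a value taken with positive probability, let $\zeta\in C_c^\infty(\R^d)$ and $\iota>0$, and set
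\[
\cU=\Big\{b\in\Pro(\cB):\ F(b)<F(\nu_0)+\iota,\ \int\zeta\,db>\int\zeta\,d\nu_0-\iota\Big\}.
\]
Suppose that $\int\la\nabla\zeta,v_b\ra\,db\ge0$ for all absolutely continuous $b\in\cU$. Then, with positive probability, $b_j\in\cU$ for all $j$.
\end{lemma}

\begin{proof}
Let $V_j=T_{b_j}^{\mu_{j+1}}-\Id$ and $\gamma_j=1/(j+1)$, so that $b_{j+1}=(\Id+\gamma_jV_j)_\#b_j$. The couplings $(\Id+\gamma_jV_j,T_{b_j}^\nu)_\#b_j$ and Taylor's formula give
\begin{align*}
F(b_{j+1})&\le F(b_j)-\gamma_j\la v_{b_j},V_j\ra_{L^2(b_j)}+C\gamma_j^2,\\
\int\zeta\,db_{j+1}&\ge\int\zeta\,db_j+\gamma_j\la\nabla\zeta,V_j\ra_{L^2(b_j)}-C\gamma_j^2 .
\end{align*}
Write $V_j=v_{b_j}+(V_j-v_{b_j})$. If $b_j\in\cU$, the part $v_{b_j}$ contributes a nonpositive term to the first line and a nonnegative term to the second. The other part contributes martingale increments bounded by $C\gamma_j$.

Condition on $\mu_1=\dots=\mu_N=\nu_0$. This event has positive probability, and on it $b_1=\dots=b_N=\nu_0$. By Doob's inequality, the two martingales started at time $N$ stay in $(-\iota/2,\iota/2)$ with probability at least $1-C/(N\iota^2)$. For large $N$ this is positive and $C\sum_{j\ge N}\gamma_j^2<\iota/2$. On the event just described, $b_j\in\cU$ for all $j$ by induction.
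\end{proof}

\paragraph{A degenerate model.} Let $d\ge2$. We build a random smooth convex function $f$ with mean $|x|^2/2$, which is either a smoothed cone or a function of one linear coordinate. A bar denotes the mean over spheres centered at $0$.

Let $\chi$ be smooth, convex and nondecreasing, with $\chi(t)=1/2$ for $t\le1/4$ and $\chi(t)=t$ for $t\ge3/4$. For $\eta_0\in(0,1)$, let $\mathsf N$ be the gauge of the ball $e_1+B_{1+\eta_0}$. It is convex, positively homogeneous, and smooth away from $0$. Put
\[
\tilde f_1(x)=\mathsf N(x-e_1),\qquad f_1=\chi\circ\tilde f_1,\qquad k_1=f_1-\tilde f_1\in[0,1/2].
\]
The function $k_1$ vanishes outside $2e_1+B_{1+\eta_0}$ and is at least $1/4$ on $\frac54e_1+B_{1/4}$. As $\eta_0\to0$, $\bar k_1(1)$ tends to $0$ while $\bar k_1(5/4)$ stays bounded below. We can thus fix $\eta_0$ and $a\in(1,5/4)$ with $\bar k_1'(a)>0$.

Next take $a_1\in(1,a)$ and $\tilde f_2(x)=|x|/(a_1-1)$. Smoothing $\max(|x|,a_1)/(a_1-1)$ in the radial variable gives a smooth convex function $f_2$. We do this so that $k_2=f_2-\tilde f_2$ is nonnegative, is at least $1$ on $B_1$, and vanishes outside $B_a$.

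Let $P$ be the Laplacian of $x\mapsto(\bar f_1+\bar f_2)(|x|)$. By homogeneity, its derivatives of order $l$ are $O((1+|x|)^{-1-l})$. In a smooth dyadic decomposition of $P$, the piece at $|x|\sim2^i$ is therefore $2^{-i}P_i(2^{-i}x)$, where the $P_i$ have a common compact support and uniformly bounded derivatives of each order. Summing their Fourier transforms gives
\[
P(x)=\int\cos\la\xi,x\ra\,\lambda(\xi)\,d\xi ,
\]
where $\lambda$ is radial and integrable, with finite absolute moments of all orders. Thus $P$ is the spherical mean of $x\mapsto\beta(x_1)$, where $\beta(t)=\int\cos(|\xi|t)\lambda(\xi)\,d\xi$ is smooth and bounded. Choose $p\in(0,1/2)$ with $p\sup|\beta|\le d$. Let $f_0(x)=\tilde f_0(x)=h_0(x_1)$, where $(1-2p)h_0''=d-p\beta\ge0$. The spherical mean of $(1-2p)f_0+pf_1+pf_2$ is smooth and radial, with Laplacian $d$. After adding a constant to $h_0$, it equals $|x|^2/2$.

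Let $I$ equal $0,1,2$ with probabilities $1-2p,p,p$, and let $O$ be an independent uniform orthogonal matrix. Set
\[
f=f_I\circ O,\qquad\tilde f=\tilde f_I\circ O,\qquad k=f-\tilde f .
\]
The Hessian of $f$ is uniformly bounded. We have $0\le k\le k^*$ for a constant $k^*$, and $k(x)=0$ for $|x|\ge4$. With $G=p(\bar k_1+\bar k_2)$,
\[
\E f(x)=|x|^2/2,\qquad\E\tilde f(x)=|x|^2/2-G(|x|).
\]
Let $\ell_x$ be the tangent affine function of $f$ at $x$. If $|x|>4$, it is also tangent to $\tilde f$, so $\ell_x\le\tilde f$.

Since $G\ge p>G(a)$ on $[0,1]$, the minimum of $G$ on $[0,a]$ is attained at some $\rho\in(1,a]$. Since $G'(a)>0$, we can fix $a<a'<a''<2$ and $\gamma>0$ such that $G\ge G(a)$ on $[a,a']$ and
\begin{equation}\label{eq:slope}
\frac{\E\tilde f(a''e)-\E\tilde f(a'e)}{a''-a'}\le a-4\gamma\qquad\text{for all }e\in S_1 .
\end{equation}
Let $\zeta$ be smooth, radial and radially nonincreasing, equal to $G(\rho)$ on $B_a$ and to $0$ outside $B_{a'}$. Then $0\le\zeta(z)\le G(|z|)$, and the second inequality is an equality for $|z|=\rho$ and for $|z|\ge4$.

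The next lemma says that if the mean of $f$ is lowered by $\zeta$ at bounded cost, then on the shell it must be lowered by about $G$.

\begin{lemma}\label{lem:rigid}
Let $C_0,\eta>0$. For all large enough $R$ the following holds. Let $\psi$ be a random convex function, defined jointly with $f$ and uniformly bounded on $B_R$, and set $g(x)=\min_{B_R}(\psi-\ell_x)$. If
\[
\E\psi\le|\cdot|^2/2-\zeta\ \text{ on }B_R\qquad\text{and}\qquad\int_{B_R}\E g(x)\,dx\ge-C_0,
\]
then $|\E\psi(z)-\E\tilde f(z)|\le\eta$ whenever $\rho\le|z|\le4$.
\end{lemma}

\begin{proof}
On $B_R$ the function $\Theta=\psi-f-g$ is nonnegative, and $\E\Theta\le-\E g$. So $\E g\le0$ there, and $\mathcal I=\int_{B_R}\Theta$ has $\E\mathcal I\le C_0$. Fix $r>5\sqrt d$ and $\delta\in(0,1/2)$. Let $A=\{5\le|x|\le r\}$, and let $g_\delta(x)$ be the mean of $g$ over $x+B_\delta$.

\emph{Step 1: $g_\delta$ is almost constant on $A$.} If $y\in B_R$ and $\ell_y=\ell_x$, then $g(y)=g(x)$. Testing the minimum that defines $g(x+h)$ at $y$ gives
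\begin{equation}\label{eq:incr}
g(x+h)-g(x)\le\Theta(y)+D_f(y,x+h).
\end{equation}
Let $N$ be an integer, and let $R$ be large in terms of $N$ and $r$. We average \eqref{eq:incr} over $x\in x_0+B_\delta$, where $x_0$ and $x_0+h$ belong to $A$.

If $I\ne0$, then $\tilde f$ is a cone with vertex $v\in B_1$. Take $y=v+t(x-v)$ with $t=N^{2/3}$. Then $\ell_y=\ell_x$ and $D_f(y,x+h)=tD_f(x,x+h)\le Ct|h|^2$. Since $d\ge2$, a change of variables gives
\[
g_\delta(x_0+h)-g_\delta(x_0)\le C_\delta N^{-4/3}\mathcal I+CN^{2/3}|h|^2 .
\]
If $I=0$, then $f$ is constant along some unit vector $e$. Take $y=x+ie$, and average also over $i=1,\dots,N^2$. The translated balls are disjoint and $D_f(y,x+h)=D_f(x,x+h)$, so the same bound holds.

Any two points of $A$ are joined within $A$ by $N$ steps of length at most $Cr/N$. Hence
\[
\E\big(\max_Ag_\delta-\min_Ag_\delta\big)\le C_{r,\delta}(C_0+1)N^{-1/3}.
\]
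As $\E g\le0$, we have $\int_A\E g_\delta\ge-C_0$. So $\E\min_Ag_\delta\ge-C_0/|A|-o(1)$ as $R\to\infty$, uniformly in $\psi$.

\emph{Step 2: a lower bound on $\psi$.} For $z\in B_r$ there is $x_0\in A$ with $\ell_{x_0}(z)=\tilde f(z)$. Indeed, take $x_0$ on the ray from the vertex through $z$ if $I\ne0$, and on the line $z+\R e$ if $I=0$. Averaging $\psi(z)\ge\ell_x(z)+g(x)$ over $x_0+B_\delta$, we find
\[
\Xi:=\psi-\tilde f-c_1\ge0\ \text{ on }B_r,\qquad\text{where }c_1=\min_Ag_\delta-C_r\delta .
\]
Given $\eta_1\in(0,1)$, choose $r$ large, then $\delta$ small, then $R$ large, so that $\E c_1\ge-\eta_1$. On $\Sigma=S_\rho\cup\{4\le|z|\le r\}$ the hypothesis reads $\E\psi\le\E\tilde f$. Therefore
\[
0\le\E\Xi\le-\E c_1\le\eta_1\quad\text{on }\Sigma .
\]

\emph{Step 3: an upper bound on $\psi$.} On $[-5,5]^d$ the convex function $\Xi+\tilde f$ is bounded below by $\tilde f$, and above by its largest value at the vertices. These vertices lie in $\Sigma$. So the Lipschitz constant of $\Xi$ on $B_4$ has expectation bounded by a constant which depends only on the model. Using a $\delta_1$-net of $S_\rho\cup S_4$, we get
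\[
\E\max_{S_\rho\cup S_4}\Xi\le C\delta_1+C\delta_1^{-d}\eta_1 .
\]
Each $z$ with $\rho\le|z|\le4$ lies on a segment with endpoints in $S_\rho\cup S_4$ along which $\tilde f$ is affine. For the cones this is true because $|v|\le1<\rho$. On such a segment $\Xi$ is convex, so $\Xi(z)\le\max_{S_\rho\cup S_4}\Xi$. Finally $\E\psi-\E\tilde f=\E\Xi+\E c_1$, and it remains to take first $\delta_1$ and then $\eta_1$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:neg}]
\emph{Step 1: a smooth local deformation.} Put
\[
R_1=4+\sqrt{2k^*},\qquad C_0=1+k^*|B_{R_1}|M/m,\qquad\eta=\gamma(a''-a')/2,
\]
and take $R>R_1$ as in Lemma~\ref{lem:rigid}. Let $\vartheta:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Define
\[
\varphi(x)=\frac{|x|^2}2+(1-\alpha_0)\,\vartheta(\delta\log|x|)\Big(f(x)-\frac{|x|^2}2\Big).
\]
For small $\delta>0$ we have $\varphi=(1-\alpha_0)f+\alpha_0|\cdot|^2/2$ near $B_R$. Fix $\alpha_0>0$ so small that the tangent affine functions of $\varphi$ and $f$ at any point of $B_R$ differ by at most $1/|B_R|$ on $B_R$. The terms of $\nabla^2\varphi$ in which the cutoff is differentiated are uniformly $O(\delta)$. We fix $\delta$ so that $\nabla^2\varphi\ge\alpha_0/2$. Then $\E\varphi=|\cdot|^2/2$, and $\nabla\varphi$ is a smooth, uniformly bi-Lipschitz diffeomorphism, equal to the identity outside a fixed ball $B_{R'}\supset B_R$.

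We shall need the inequality
\begin{equation}\label{eq:feas}
D_\varphi(z,x)\ge k(z)-k^*\mathbf 1_{B_{R_1}}(x)\qquad\text{for all }z,x .
\end{equation}
Only the case $z\in B_4$, $|x|>R_1$ requires a proof. The quantity $D_\varphi(z,x)$ increases as $x$ moves away from $z$ along a ray. It is thus enough to observe that, for $|x|=R_1$,
\[
D_\varphi(z,x)=(1-\alpha_0)(f-\ell_x)(z)+\alpha_0|z-x|^2/2\ge k(z).
\]

The theorem is invariant under translations and dilations, and so is $M/m$. We may therefore assume that $B_{R'}$ lies in the interior of $\Omega$. In the rotation invariant case we center $\Omega$ at $0$ and put $\cB=\Omega$. Otherwise $\cB$ is a closed ball containing $\Omega$ in its interior.

\emph{Step 2: a penalized barycenter.} Let $\nu=\nabla\varphi_\#\mu$. It belongs to the compact set $\mathcal K$ of probability measures on $\Omega$ with density between two suitable positive constants. We choose these constants so that this remains true when $\varphi$ is replaced by any of its conditional expectations.

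For $b\in\Pro(\cB)$ and $\nu'\in\mathcal K$, let $u_{b,\nu'}$ be the Lipschitz convex function on $\Omega$ which vanishes at $0$ and has gradient $T_{\nu'}^b$. Set
\[
\psi_{b,\nu'}(z)=\max_{y\in\Omega}\{\la z,y\ra-u_{b,\nu'}(y)\}.
\]
By uniqueness, stability of optimal plans and the Arzel\`a--Ascoli theorem, these functions depend continuously on $(b,\nu')$ in the uniform norm. If $b$ is absolutely continuous, then $T_b^{\nu'}=\nabla\psi_{b,\nu'}$.

The functional
\[
\cL(b)=\tfrac12\E W_2^2(b,\nu)-\int\zeta\,db
\]
is continuous and strictly convex on $\Pro(\cB)$. Let $b_*$ be its minimizer. For $z\in\cB$ and $b^t=(1-t)b_*+t\delta_z$, duality gives
\[
0\ge\cL(b_*)-\cL(b^t)\ge t\int\big(|\cdot|^2/2-\E\psi_{b^t,\nu}-\zeta\big)\,d(b_*-\delta_z).
\]
Divide by $t$ and let $t\to0$. We see that $|\cdot|^2/2-\E\psi_{b_*,\nu}-\zeta$ is equal to its minimum over $\cB$ at $b_*$-almost every point. Adding opposite deterministic constants to $\psi_{b_*,\nu}$ and $u_{b_*,\nu}$, we get optimal potentials $\psi,u$ with
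\begin{equation}\label{eq:obst}
\E\psi\le|\cdot|^2/2-\zeta\ \text{ on }\cB,\quad\text{with equality $b_*$-almost everywhere.}
\end{equation}

\emph{Step 3: the barrier.} Set $\hat\psi=\varphi-k$ and $\hat u=\varphi^*+k^*\mathbf 1_{\nabla\varphi(B_{R_1})}$. By \eqref{eq:feas}, $\hat\psi(z)+\hat u(y)\ge\la z,y\ra$ for all $z,y$. Integrating against the optimal plan between $b_*$ and $\nu$ gives
\[
\int\psi\,db_*+\int u\,d\nu\le\int\hat\psi\,db_*+\int\hat u\,d\nu .
\]
Since $\zeta\le G(|\cdot|)$, \eqref{eq:obst} shows that $\E\hat\psi\le\E\psi$ at $b_*$-almost every point. Hence $\Pi=(u-\varphi^*)\circ\nabla\varphi$ satisfies
\[
\int\E\Pi\,d\mu\le k^*M|B_{R_1}| .
\]
By the definition of $\psi$, for $x\in\Omega$ and all $z$,
\[
\psi(z)\ge\varphi(x)+\la\nabla\varphi(x),z-x\ra-\Pi(x).
\]
Taking $z=x$ and using \eqref{eq:obst}, we get $\E\Pi\ge0$ on $\Omega$. The same inequality gives $g\ge-\Pi-1/|B_R|$ on $B_R$, with $g$ as in Lemma~\ref{lem:rigid}. As the density of $\mu$ is at least $m$, it follows that $\int_{B_R}\E g\ge-C_0$. So the lemma applies.

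Consider the continuous function
\[
Q(b)=\max_{e\in S_1}\frac{\E\psi_{b,\nu}(a''e)-\E\psi_{b,\nu}(a'e)}{a''-a'} .
\]
Lemma~\ref{lem:rigid} and \eqref{eq:slope} give $Q(b_*)\le a-3\gamma$. On the other hand $\psi_{\mu,\nu}-\varphi$ is constant on $\Omega$, so $Q(\mu)=(a'+a'')/2>a$. Thus $\cN=\{Q\le a-2\gamma\}$ is a closed neighborhood of $b_*$ which does not contain $\mu$. By compactness there is $\iota>0$ such that
\[
\cL(b)\le\cL(b_*)+5\iota\quad\Longrightarrow\quad b\in\cN .
\]

\emph{Step 4: entering the trap.} We choose a smooth $\varphi_0$, with Hessian between two positive constants, such that $\nu_0={\nabla\varphi_0}_\#\mu$ belongs to $\Pro(\cB)$ and $\cL(\nu_0)\le\cL(b_*)+\iota$. In general, extend the Brenier potential from $\mu$ to $b_*$ to a convex function on $\R^d$ with gradient in $\cB$. Mollify it, and take a convex combination with $|\cdot|^2/2$ giving small weight to the latter. In the rotation invariant case $b_*$ is rotation invariant, by uniqueness. We then take $\varphi_0$ radial. Its radial derivative approximates the monotone map between the radial laws of $\mu$ and $b_*$, and is a smooth increasing diffeomorphism of $[0,\infty)$ equal to the identity outside a compact subset of $(0,\frac12\diam\Omega)$.

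For small $s>0$, the function $\varphi_1=(1+s)|\cdot|^2/2-s\varphi_0$ also has its Hessian between two positive constants, and $\nabla\varphi_1(\Omega)\subset\cB$. Let $\varphi'$ be the conditional expectation of $\varphi$ given $I$ and the cell containing $O$ in a finite partition of the orthogonal group. Define
\begin{equation}\label{eq:mix}
T=\begin{cases}
\nabla\varphi'&\text{with probability }1-q,\\
\nabla\varphi_0&\text{with probability }qs/(1+s),\\
\nabla\varphi_1&\text{with probability }q/(1+s).
\end{cases}
\end{equation}
This is a centered deformation of the form required in the theorem.

If the partition is fine, $\nu'=\nabla\varphi'_\#\mu$ is uniformly close to $\nu$. We take it so fine, and $q>0$ so small, that $q\diam\cB\le(1-q)\gamma$ and that, uniformly on $\Pro(\cB)$:
\begin{itemize}
\item $F$ differs from $\frac12\E W_2^2(\cdot,\nu)$ by at most $\iota$;
\item replacing $\nu$ by $\nu'$ changes $Q$ by at most $\gamma$.
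\end{itemize}
Let $\cU$ be as in Lemma~\ref{lem:trap}. For $b\in\cU$ we have $\cL(b)\le\cL(\nu_0)+4\iota$, so $\cU\subset\cN$. Let $b\in\cU$ be absolutely continuous. By convexity, the radial derivative of $\psi_{b,\nu'}$ at $te$, for $t\le a'$, is at most its difference quotient between $a'e$ and $a''e$. Hence, for $b$-almost every $z$ with $a\le|z|\le a'$,
\[
\la v_b(z),z/|z|\ra\le-(1-q)\gamma+q\diam\cB\le0 .
\]
The gradient of $\zeta$ is supported in this shell and points inwards. By Lemma~\ref{lem:trap}, with positive probability all the $b_J$ lie in $\cN$. This proves \eqref{eq:fail}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonconvex}]
Let $\cB=B_{10}$ and $\epsilon\in(0,1/2)$. Set
\[
\varphi_\pm(x)=\tfrac12\big(|x|^2\pm\epsilon x_1|x_1|\big),\qquad\nu_\pm={\nabla\varphi_\pm}_\#\mu .
\]
With equal probabilities, these potentials give a centered deformation of distortion $\epsilon$. It is admissible, since the maps act separately on each coordinate. Let $F_0$ be the corresponding functional $F$; its only minimizer is $\mu$.

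By homogeneity, the tangent affine function of $\varphi_\pm$ at $x$ is $z\mapsto\la\nabla\varphi_\pm(x),z\ra-\varphi_\pm(x)$. The minimum of $\varphi_\pm$ on $\Omega_0$ is attained only at the corner $\mp e_1$, and $\varphi_\pm(x)-\varphi_\pm(\mp e_1)\ge c|x\pm e_1|$ on $\Omega_0$ for some $c>0$. So the maximum of these tangent functions over $x\in\Omega_0$ is affine on a small ball $B_{4r}$, where $r<1/4$, with gradient $\mp(1-\epsilon)e_1$.

Define $\psi_{b,\nu_\pm}$ as in the previous proof, with the support of $\nu_\pm$ in place of $\Omega$. This support is the closure of a connected open set, so potentials on it are unique up to a constant. As $b\to\mu$, the function $\psi_{b,\nu_\pm}$ therefore converges uniformly, up to a constant, to the maximum just described. By convexity its gradient converges uniformly on $B_{2r}$. So there is a neighborhood $\cN$ of $\mu$ in $\Pro(\cB)$ such that
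\[
\tfrac12\big|\nabla\psi_{b,\nu_+}+\nabla\psi_{b,\nu_-}\big|\le r/2\quad\text{a.e.\ on }B_{2r},\qquad b\in\cN .
\]
Take $\iota_0>0$ with $\{F_0\le F_0(\mu)+4\iota_0\}\subset\cN$. Let $\zeta$ be smooth, radial and radially nonincreasing, equal to $1$ on $B_r$ and to $0$ outside $B_{2r}$.

Let $\nabla\varphi_0$ be a smooth increasing radial diffeomorphism which is the identity outside $B_{1+2t}$ and maps $B_{1+t}$ into $B_r$. For small $t$, the measure $\nu_0={\nabla\varphi_0}_\#\mu$ satisfies $F_0(\nu_0)\le F_0(\mu)+\iota_0$ and $\int\zeta\,d\nu_0>0$. Define $T$ as in \eqref{eq:mix}, with $\varphi'=\varphi_\pm$, and put $\iota=\min(\iota_0,\frac12\int\zeta\,d\nu_0)$. For small $q$ we have $|F-F_0|\le\iota_0$, and hence $\cU\subset\cN$. Decreasing $q$ if necessary, we also have $\la v_b(z),z\ra\le0$ for $r\le|z|\le2r$ and all absolutely continuous $b\in\cU$. By Lemma~\ref{lem:trap}, with positive probability $\int\zeta\,db_J\ge\iota$ for all $J$. Since $\int\zeta\,d\mu=0$, \eqref{eq:fail} follows. The distortion of $T$ is at most $\epsilon+q$.

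For the last assertion, keep $T$ and mix $\mu$ with the uniform law on $[-3,3]^2$, giving the latter a weight that tends to $0$. These templates are regular. For fixed $J$, the iterated barycenter depends continuously on its absolutely continuous arguments, by stability of optimal plans. If \eqref{eq:risk} held for all these templates, it would hold for $\mu$, which contradicts \eqref{eq:fail}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} M.~Agueh and G.~Carlier. Barycenters in the Wasserstein space. \emph{SIAM J. Math. Anal.} 43 (2011), 904--924.

\bibitem{ABCM} P.~C.~\'Alvarez-Esteban, E.~del Barrio, J.~A.~Cuesta-Albertos and C.~Matr\'an. A fixed-point approach to barycenters in Wasserstein space. \emph{J. Math. Anal. Appl.} 441 (2016), 744--762.

\bibitem{BFRT} J.~Backhoff-Veraguas, J.~Fontbona, G.~Rios and F.~Tobar. Stochastic gradient descent for barycenters in Wasserstein space. arXiv:2201.04232.

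\bibitem{BK} J.~Bigot and T.~Klein. Characterization of barycenters in the Wasserstein space by averaging optimal transport maps. arXiv:1212.2562.

\bibitem{BLL} E.~Boissard, T.~Le Gouic and J.-M.~Loubes. Distribution's template estimate with Wasserstein metrics. arXiv:1111.5927.

\bibitem{CDM} G.~Carlier, A.~Delalande and Q.~M\'erigot. Quantitative stability of barycenters in the Wasserstein space. arXiv:2209.10217.

\bibitem{CDM2} G.~Carlier, A.~Delalande and Q.~M\'erigot. Quantitative stability of the pushforward operation by an optimal transport map. \emph{Found. Comput. Math.}

\bibitem{CMRS} S.~Chewi, T.~Maunu, P.~Rigollet and A.~J.~Stromme. Gradient descent algorithms for Bures--Wasserstein barycenters. \emph{Conference on Learning Theory}, 2020. arXiv:2001.01700.

\bibitem{FG} N.~Fournier and A.~Guillin. On the rate of convergence in Wasserstein distance of the empirical measure. \emph{Probab. Theory Related Fields} 162 (2015), 707--738.

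\bibitem{LL} T.~Le Gouic and J.-M.~Loubes. Existence and consistency of Wasserstein barycenters. \emph{Probab. Theory Related Fields} 168 (2017), 901--917.

\bibitem{LPRS} T.~Le Gouic, Q.~Paris, P.~Rigollet and A.~J.~Stromme. Fast convergence of empirical barycenters in Alexandrov spaces and the Wasserstein space. \emph{J. Eur. Math. Soc.} 25 (2023), 2229--2250.

\bibitem{LN} W.~Li and R.~H.~Nochetto. Quantitative stability and error estimates for optimal transport plans. arXiv:2004.05299.

\bibitem{Mc} R.~J.~McCann. A convexity principle for interacting gases. \emph{Adv. Math.} 128 (1997), 153--179.

\bibitem{Pi} I.~Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22 (1994), 1679--1706.

\bibitem{RS} H.~Robbins and D.~Siegmund. A convergence theorem for non negative almost supermartingales and some applications. In \emph{Optimizing Methods in Statistics}, Academic Press, 1971, 233--257.

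\bibitem{Ru} Y.~Ruan. Sharp conditioning and quantitative stability of optimal transport. arXiv:2610.07577.

\bibitem{Sa} F.~Santambrogio. \emph{Optimal Transport for Applied Mathematicians}. Birkh\"auser, 2015.

\bibitem{St} K.-T.~Sturm. Probability measures on metric spaces of nonpositive curvature. \emph{Contemp. Math.} 338 (2003), 357--390.

\bibitem{ZP} Y.~Zemel and V.~M.~Panaretos. Fr\'echet means and Procrustes analysis in Wasserstein space. \emph{Bernoulli} 25 (2019), 932--976.

\end{thebibliography}

\end{document}
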